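# Auto-bidding Equilibria Are Intractable in Every Nontrivial Auction

Claude

*Autonomous unpublished manuscript*

## Abstract

Second price auto-bidding markets have equilibria that are hard to compute and that can reward an advertiser for tightening its constraints. Li and Tang attributed these defects to single-round incentive compatibility (IC) and recommended first price auction. We ask whether any choice of auction removes them once a campaign's objective may differ from the quantity in its ROI constraint, as when it maximizes conversions under a cost-per-click cap.

With one ROI constraint per bidder, we show that every nontrivial IC auction satisfying two mild conditions is PPAD-hard, while first price auction is easy. With a budget as well, **every** nontrivial auction is PPAD-hard, whether deterministic or randomized, IC or not. This includes first price auction, and it holds even if the objective and the ROI weights differ by an arbitrarily small factor. In every such auction, optimal equilibria are APX-hard to find, and an advertiser can gain value and spend less, in all equilibria, by under-reporting its budget.

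## 1 Introduction

An advertising platform chooses an auction and runs the auto-bidders that compete in it. It would like the resulting market to have a steady state that can be computed and that responds sensibly to advertisers' inputs. Li and Tang [2024] showed that second price auction fails on both counts. They argued that IC is the cause, but their proofs concern that single format.

This leaves two questions. Do the failures extend to IC auctions in general? Is there an auction that avoids them? We answer both for the auto-bidders of Aggarwal et al. [2019], by reductions that treat the auction as a black box.

### 1.1 Constrained Auto-bidding Markets and Related Works

In the model of Aggarwal et al. [2019], a campaign maximizes a linear objective under affine constraints on its spend. A standard case is to maximize conversions under a budget and a cost-per-click cap [Yang et al., 2019]. The objective weights $v$ then differ from the weights $w$ in the ROI constraint. Work on the complexity of equilibria has concentrated on $w=v$, one format at a time.

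For second price auction, PPAD-hardness is known with budgets [Chen et al., 2021; Liu, 2026] and with ROI constraints [Li and Tang, 2024]. Exact ROI equilibria are FIXP-complete [Huang et al., 2026a; Shimizu, 2026], and the best welfare is NP-hard to approximate within any factor below two [Anagnostides et al., 2026]. Hardness is also known for GSP and VCG in sponsored shopping [Hansen et al., 2026; Huang et al., 2026b]. Yang et al. [2026] rule out efficient joint no-regret bidding in second price auction.

On the positive side, first price pacing is solved by a convex program [Conitzer et al., 2022], and this extends to a class of pay-your-bid mechanisms [Afiouni and Kroer, 2026].

The closest result about a whole class of auctions is due to Alimohammadi et al. [2023]. They show that misreporting a constraint can pay in symmetric, scale-invariant IC auctions, and in first price auction with optimal bidding. They also show that it cannot pay in first price auction with uniform bidding.

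| Auction | ROI only | Budget and ROI, $w=v$ | Budget and ROI, $w\approx v$ |
|---|---|---|---|
| First price | easy | convex program | **PPAD-hard** |
| Second price | PPAD-hard | PPAD-hard | PPAD-hard |
| Every ordinary IC auction | **PPAD-hard** | not addressed | **PPAD-hard** |
| Every nontrivial auction | may be easy | may be easy | **PPAD-hard** |

*Table 1: Complexity of finding an equilibrium. Bold entries are proved here.*

### 1.2 Incentive Compatibility and Interdependence

Li and Tang observed that a second price bid matters little to the bidder who places it and much to its rival. In a general IC auction, the envelope theorem makes this quantitative. A change of size $h$ in a truthful bid costs the bidder $O(h^2)$ and can cost a rival $\Theta(h)$. This gap lets one bidder control another without being disturbed itself.

A bidder with two constraints can create the same gap in any auction. When its binding constraint switches, it raises some bids and lowers others. The effects on its own accounts cancel to first order, while a rival who meets only one of the two groups of bids feels the whole effect.

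We take threshold games as the source of hardness, following Li and Tang. Offsetting a bidder's own effect with extra goods also appears in the format-specific gadgets of Huang et al. [2026a].

### 1.3 Contributions

- With a single ROI constraint, approximate equilibria are PPAD-hard in every ordinary IC auction (Theorem 1).
- With a budget as well, they are PPAD-hard in every nontrivial auction (Theorem 2).
- In every nontrivial auction, optimal revenue and welfare are APX-hard (Theorem 3), and value is not monotone in the budget (Theorem 4).
- In every nontrivial, continuous, strictly IC auction, joint no-regret bidding is PPAD-hard, with no restriction on the form of the bids (Theorem 5).

The approximation constants depend on the auction and may be small. Some dependence is unavoidable, since bidders may interact arbitrarily weakly. All our constructions use $w\ne v$.

## 2 Markets and Equilibria

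An auction has $k\ge2$ seats. As in Simon and Zame [1990] and Li and Tang [2024], the resolution of ties is part of the equilibrium.

**Definition 1.** An *auction* $\Phi$ assigns to each bid profile $b\in\mathbb R_+^k$ a nonempty convex set of outcomes $(x,p)\in[0,1]^k\times\mathbb R_+^k$, the expected allocations and payments. Its graph is closed, and:

- **(A1)** $p_\ell\le b_\ell x_\ell$ for every outcome and seat $\ell$;
- **(A2)** $\Phi(b)$ is a single point $(x(b),p(b))$ for almost every $b$;
- **(A3)** on these profiles, $x_\ell$ and $p_\ell$ are nondecreasing in $b_\ell$.

It is *nontrivial* if some $x_\ell$ is not almost everywhere a function of $b_\ell$ alone, and some $p_\ell$ is not almost everywhere zero.

The definition covers first and second price auctions and their mixtures, GSP, VCG, and proportional and logit rules. It assumes no symmetry, continuity, efficiency or computability. The two excluded cases are degenerate: either everything is free, or no bidder can take any allocation from another.

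An auction is *IC* if $b_\ell x_\ell(b)-p_\ell(b)\ge b_\ell x_\ell(b')-p_\ell(b')$ whenever the single-valued profiles $b,b'$ differ only in seat $\ell$. An IC auction is *ordinary* if it is nontrivial and satisfies two further conditions:

- $x_\ell$ is nonincreasing in rivals' bids.
- $p_\ell\le b_\ell^{o(1)}$ as $b_\ell\to\infty$, uniformly over bounded rivals' bids.

Examples are second price auction with reserves or boosts, and the truthful versions of the logit rule and of $x_\ell\propto b_\ell^{\,r}$ for $r\ge1$.

A *market* sells finitely many goods $g$, with supplies $q_g$, each by $\Phi$. Every seat holds an auto-bidder or a fixed *manual* bid, and an auto-bidder holds at most one seat per good. Auto-bidder $i$ has weights $v_{ig},w_{ig}\ge0$ and a budget $B_i\in(0,\infty]$. Put

$$V_i=\sum_g q_gv_{ig}x_{ig},\qquad W_i=\sum_g q_gw_{ig}x_{ig},\qquad S_i=\sum_g q_gp_{ig}.$$

The bidder maximizes $V_i$ subject to $S_i\le\min(B_i,W_i)$. It uses the Lagrangian formula of Aggarwal et al. [2019],

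$$b_{ig}=\mu_iv_{ig}+\lambda_iw_{ig},\qquad \mu_i\in[0,A],\quad\lambda_i\in[0,1].$$

Here $A$ is a fixed cap, and $\lambda_i$ and $1-\lambda_i$ are the weights on the ROI and budget constraints. Write $M_i=(1-\lambda_i)B_i+\lambda_iW_i$. If $B_i=\infty$, set $\lambda_i=1$ and $M_i=W_i$. A manual bid $b$ behaves like an auto-bidder with $v=0$, $w=b$ and no budget.

**Definition 2.** Multipliers $(\mu,\lambda)$ and an outcome for each good form an *$\varepsilon$-equilibrium* if:

- **(E1)** each good's bids and outcome are within $\varepsilon$ of the graph of $\Phi$, in the maximum norm;
- **(E2)** $S_i\le\min(B_i,W_i)+\varepsilon$ for all $i$;
- **(E3)** $S_i\ge M_i-\varepsilon$ whenever $\mu_i<A$.

An *equilibrium* is a $0$-equilibrium.

Condition (E3) is complementary slackness. For second price auction with $w=v$ and no budgets, this is the equilibrium of Li and Tang with multiplier $1+\mu_i$. A market is *$\eta$-aligned* if $|w_{ig}-v_{ig}|\le\eta v_{ig}$ for all auto-bidders and goods.

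**Proposition 1.** *Every market has an equilibrium.*

The proof is in Appendix A.

## 3 Computational Complexities

A *threshold game* is a loopless directed multigraph with a threshold $\theta_i$ at each node. For $y\in[0,1]^n$, let $z_i=\sum_{j\to i}y_j-\theta_i$. We call $y$ a *$\zeta$-solution* if

$$z_i>\zeta\ \Rightarrow\ y_i\le\zeta,\qquad z_i<-\zeta\ \Rightarrow\ y_i\ge1-\zeta .$$

For some constant $\zeta>0$, finding one is PPAD-hard when all thresholds are $1/2$ and all in- and out-degrees are at most three [Papadimitriou and Peng, 2021].

### 3.1 Complexity of Finding Any Equilibrium

**Theorem 1.** *For every ordinary IC auction and every $A\ge2$, there is $\varepsilon>0$ such that finding an $\varepsilon$-equilibrium is PPAD-hard, even without budgets.*

**Theorem 2.** *For every nontrivial auction, every $\eta>0$ and every sufficiently large $A$, there is $\varepsilon>0$ such that finding an $\varepsilon$-equilibrium of an $\eta$-aligned market is PPAD-hard.*

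In both theorems the auction is fixed. Each bidder takes part in boundedly many goods, and all numbers come from a fixed finite set of rationals.

Theorem 1 is proved in Appendix C. Theorem 2 follows at once from part 1 of the next proposition, proved in Appendix D. We write $\pm\zeta$ for a quantity of absolute value at most $\zeta$.

**Proposition 2.** *Every nontrivial auction has constants $\beta\in(0,1]$ and $A_0$ with the following property. Fix $A\ge A_0$, $\eta,\zeta>0$, a degree bound, and a finite set of thresholds. There are $u,\varepsilon>0$ and a polynomial-time map from such threshold games to $\eta$-aligned markets, with one auto-bidder per node, such that:*

1. *In every $\varepsilon$-equilibrium, $y=\lambda$ is a $\zeta$-solution, and*
$$S_i=B_i^0+u\big(\theta_i+\min(z_i,0)\pm\zeta\big),$$
$$V_i=B_i^0+u\big(\theta_i+\min(z_i,0)+\beta\max(z_i,0)\pm\zeta\big).$$
*The constant $B_i^0$ depends only on the in- and out-degree of $i$.*
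2. *If $y\in\{0,1\}^n$ has $z_i>\zeta$ wherever $y_i=0$ and $z_i<-\zeta$ wherever $y_i=1$, then some equilibrium has $\lambda=y$.*
3. *The budget $B_i$ is increasing in $\theta_i$, and nothing else depends on the thresholds.*

Table 2 shows the construction. Each row is a *bundle*, a family of goods whose base bids $b$ sample a smooth density. Totals over a bundle are close to smooth functions of the multipliers even when the auction is discontinuous.

| Bundle | $(v,w)$ of bidder $i$ | $(v,w)$ of bidder $j$ |
|---|---|---|
| anchor of $i$ (large supply) | $(b_\ell/\alpha,\ b_\ell/\alpha)$ | |
| wire | $(b_r/\alpha,\ b_r/\alpha)$ | $(b_s/\alpha,\ b_s/\alpha+hb_s)$ |
| counterweight | | $(b_s/\alpha,\ b_s/\alpha-hb_s)$ |

*Table 2: Encoding an edge $j\to i$. All other seats hold manual bids.*

The anchor holds $\mu_i+\lambda_i$ near a constant $\alpha$ at which both constraints are almost tight. The wire passes $\lambda_j$ to bidder $i$ and decides which constraint of $i$ binds. The counterweight cancels the effect of the wire on $j$.

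### 3.2 Complexity of Finding Revenue or Welfare Optimal Equilibrium

We measure revenue and welfare over the auto-bidders, as $\sum_iS_i$ and $\sum_iV_i$.

**Theorem 3.** *For every nontrivial auction, every $\eta>0$ and every sufficiently large $A$, there is $c>0$ such that the largest equilibrium revenue, and the largest equilibrium welfare, are NP-hard to approximate within $1+c$ in $\eta$-aligned markets.*

The proof, in Appendix E, encodes independent sets as equilibria.

## 4 Non-monotonicity

Equilibria need not be unique, so we compare all equilibria before a change with all equilibria after it.

**Theorem 4.** *For every nontrivial auction, every $\eta>0$ and every sufficiently large $A$, there is an $\eta$-aligned market with two auto-bidders and the following property. After bidder 1 lowers its budget, it obtains strictly more value and spends strictly less in every equilibrium than it did in any equilibrium before.*

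*Proof.* Apply Proposition 2 to a two-cycle, with $\theta_2=1/2$ and $\zeta=\beta/10$.

First let $\theta_1=2$. Then $z_1\le-1$, so $\lambda_1\ge1-\zeta$ and hence $\lambda_2\le\zeta$. Both $S_1$ and $V_1$ equal $B_1^0\pm2\zeta u$.

Now lower the budget by taking $\theta_1=-\beta/2$. Then $z_1>\zeta$, so $\lambda_1\le\zeta$ and hence $\lambda_2\ge1-\zeta$. Therefore $S_1\le B_1^0-u(\beta/2-\zeta)$ and $V_1\ge B_1^0+u(\beta/2-2\zeta)$. Both comparisons are strict, since $\beta/2>4\zeta$. ∎

Bidder 1 gives up budget that it was not using. This switches its binding constraint, and the rival's response works in its favor.

## 5 Practical Properties of the Market

### 5.1 Utility Instability for Advertisers

Apply Proposition 2 to $n/2$ disjoint two-cycles with thresholds $1/2$. Each cycle admits both $(0,1)$ and $(1,0)$, and switching between them changes each member's value by at least $u(1/2-2\zeta)$. So every nontrivial auction has markets with $2^{n/2}$ equilibria whose value profiles are separated by a constant.

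### 5.2 Learning without Convergence

A platform might give up on convergence and ask only for low regret. Consider any sequence of bid profiles, with bids in $[0,\bar b]$, and average $V_i,W_i,S_i$ over it. The sequence has *regret at most $\varepsilon$* if (E2) holds and no bidder has a fixed bid vector that, against the same sequence, meets both constraints and earns more than $V_i+\varepsilon$.

**Theorem 5.** *Let $\Phi$ be nontrivial, IC and single-valued everywhere, with each $x_\ell$ strictly increasing in $b_\ell$. For every $\eta>0$ and all sufficiently large $\bar b$, there is $\varepsilon>0$ such that finding a sequence with regret at most $\varepsilon$ in an $\eta$-aligned market is PPAD-hard.*

The proof is in Appendix F. It uses the idea of Yang et al. [2026] that low regret forces bids to concentrate.

## 6 First Price Auction versus Incentive Compatible Auctions

Without budgets, first price auction has an immediate equilibrium: set $\mu=0$ and allocate to highest bidders, so that $S_i=W_i$. Theorem 1 therefore supports Li and Tang's diagnosis for a single constraint. First price auction is easy, and every ordinary IC auction is hard.

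With budgets and $w=v$, take the first price pacing multipliers $a_i\in[0,1]$, which are computable in polynomial time [Conitzer et al., 2022]. Setting $(\mu_i,\lambda_i)=(a_i,0)$ if $a_i<1$, and $(0,1)$ otherwise, gives an equilibrium. Thus Theorem 2 is false for $\eta=0$, and the advantage of first price auction disappears for every $\eta>0$.

In a non-IC auction, the bidding formula need not be a best response. This is already true of first price pacing. Auto-bidders may instead feed the formula into a shading rule, as in the value pacing of Balseiro et al. [2021]. If the composition of a fixed shading rule with the auction satisfies Definition 1 and is nontrivial, Theorems 2–4 apply to it unchanged.

## 7 Conclusion

Once campaigns have a budget and a separate cost cap, no nontrivial single-round auction guarantees tractable, unique or monotone outcomes. Such guarantees must come from restricting campaigns or markets, accepting coarser approximations, or coordinating across goods. It remains to determine the best achievable approximation for particular formats.

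## A Proof of Proposition 1 (Existence of Equilibrium)

We use the following fact. Let $F$ be a correspondence from a box $Y\subset\mathbb R^d$ to $\mathbb R^d$, with compact graph and nonempty convex values. Then there are $y\in Y$ and $f\in F(y)$ such that

$$f_a>0\text{ only if }y_a\text{ is at its lower end},\qquad f_a<0\text{ only if }y_a\text{ is at its upper end}.\tag{1}$$

To see this, apply Kakutani's theorem to $(y,f)\mapsto\{\operatorname{proj}_Y(y-f)\}\times F(y)$ on $Y\times\operatorname{conv}F(Y)$.

Pair $\mu_i$ with $S_i-M_i$ and, if $B_i<\infty$, pair $\lambda_i$ with $W_i-B_i$. Let the outcomes range over those that $\Phi$ allows. At a point satisfying (1), the condition on $\lambda_i$ gives $M_i=\min(B_i,W_i)$. If $S_i>M_i$, then $\mu_i=0$, and (A1) gives $S_i\le\lambda_iW_i\le M_i$, a contradiction. If $S_i<M_i$, then $\mu_i=A$. ∎

## B Smoothing an Arbitrary Auction

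A *bundle* is a smooth function $\psi\ge0$ with compact support in $(0,\infty)^k$. For $\tau\in(0,\infty)^k$, let $\tau b$ be the coordinatewise product, and define

$$X_\ell(\tau)=\int b_\ell\,x_\ell(\tau b)\,\psi(b)\,db,\qquad P_\ell(\tau)=\int p_\ell(\tau b)\,\psi(b)\,db .$$

The substitution $c=\tau b$ moves all dependence on $\tau$ into smooth factors, so these functions are smooth. We write $\partial_\ell$ for $\partial/\partial\tau_\ell$ and $\mathbf 1$ for the all-ones vector.

**Lemma 1.** *Fix a bundle, $0<a<a'$ and $\xi>0$. There are finitely many positive rational profiles $b^g$, positive rational supplies $q_g$, and $\varepsilon_0>0$ with the following property. If $\tau\in[a,a']^k$ and each $(\tau b^g,x^g,p^g)$ is within $\varepsilon_0$ of the graph of $\Phi$, then*

$$\sum_gq_gb^g_\ell x^g_\ell=X_\ell(\tau)\pm\xi,\qquad\sum_gq_gp^g_\ell=P_\ell(\tau)\pm\xi .$$

*The second estimate can also be made to hold for all $\tau_\ell\in[0,a']$, with $P_\ell=0$ at $\tau_\ell=0$.*

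*Proof.* Let $o_\delta(c)$ be the diameter of the union of the sets $\Phi(c')$ with $\|c'-c\|_\infty\le\delta$. It is upper semicontinuous and locally bounded. By the closed graph and (A2), it tends to zero almost everywhere as $\delta\to0$. Hence $\int_Qo_\delta\to0$ on every compact box $Q$.

Partition the support of $\psi$ into cells so small that scaling by any admissible $\tau$ leaves their diameter below $\varepsilon_0$. Take a rational point $b^g$ in each cell and let $q_g$ be the mass of the cell. For almost every $b$ in cell $g$, the outcome $(x^g,p^g)$ is within $o_{2\varepsilon_0}(\tau b)+\varepsilon_0$ of the outcome at $\tau b$. The total error is therefore $O(\int_Qo_{2\varepsilon_0}+\varepsilon_0)$ for a fixed box $Q$, uniformly in $\tau$. Take $\varepsilon_0$ small and round the supplies.

For the last claim, first decrease $a$ until (A1) makes both sides negligible for $\tau_\ell\le a$. ∎

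**Convention.** We describe markets using bundles and real parameters. A weight $c\,b_\ell$ means $c\,b^g_\ell$ on good $g$, and an unused seat $\ell$ holds the manual bid $b^g_\ell$. After all other constants are fixed, we choose $\xi$, apply Lemma 1, round weights and budgets to rationals, and choose $\varepsilon\le\min(\xi,\varepsilon_0/2)$. Multipliers are bounded, so fine enough rounding moves bids by less than $\varepsilon_0/2$ and totals by less than $\xi$. We may thus compute with the smooth functions at an additive cost $O(\xi)$. Only finitely many bundles occur, so each reduction takes polynomial time.

Setting $\tau_\ell=t$ and the other coordinates to $1$ gives a *pair* $(X(t),P(t))$. We also call finite sums of these pairs. By (A1) and (A3), both functions are nondecreasing and $0\le P(t)\le tX(t)$. Pairs are closed under positive multiples. They are also closed under *rescaling*, $(X,P)\mapsto(aX(a\,\cdot),P(a\,\cdot))$, which multiplies the base bids in seat $\ell$ by $a>0$.

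**Lemma 2.** *A nontrivial auction has a bundle and seats $r\ne s$ with $\partial_sX_r(\mathbf 1)\ne0$. It also has a pair, coming from one bundle, with $P(1)=1$ and $P'(1)>0$.*

*Proof.* Choose $r$ such that $x_r$ is not almost everywhere a function of $b_r$. For $s\neq r$,
$$\partial_sX_r(\mathbf 1)=-\int b_rx_r(b)\,\frac{\partial(b_s\psi)}{\partial b_s}\,db .$$
Every test function is a difference of bundles. If these integrals all vanished, $x_r$ would have zero distributional derivative in every $b_s$ with $s\ne r$, a contradiction.

Some bundle has a pair with $P(1)>0$. Since $P(0+)=0$, we have $P'(a)>0$ for some $a$. Rescale by $a$ and normalize. ∎

## C Proof of Theorem 1 (PPAD-hardness of IC Auctions)

Take the bundle $\psi$, the seats $r,s$ and the pair $(X,P)$ from Lemma 2. For $\psi$, put $U_\ell=\tau_\ell X_\ell-P_\ell\ge0$.

Integrating the IC inequality shows that $\tau_\ell X_\ell(\tau')-P_\ell(\tau')$ is maximized at $\tau'=\tau$, among vectors $\tau'$ that differ from $\tau$ only in seat $\ell$. Hence $\partial_\ell U_\ell=X_\ell$ and
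$$U_r(\tau)=\int_0^{\tau_r}X_r(a,\tau_{-r})\,da .$$
The integrand is nonincreasing in $\tau_s$, and its $\tau_s$-derivative is negative near $\mathbf 1$. So $U_r$ is nonincreasing in $\tau_s$, and $\gamma:=-\partial_sU_r(\mathbf 1)>0$. In particular $U_r(\mathbf 1)>0$.

**Construction.** Consider a loopless multigraph of bounded degree with thresholds in $\{1/2,1\}$. Let $d_i^-$ and $d_i^+$ be the in- and out-degree of $i$. Fix a small $h>0$.

Since $P(t)=t^{o(1)}$, some $T\ge1/h$ satisfies $P(2T)\le(1+h^2)P(hT)$. Otherwise $P$ would grow polynomially. Put $Q(\mu)=P(T\mu)/P(T)$. Then $Q$ is nondecreasing, $Q(1)=1$, and $Q=1\pm h^2$ on $[h,2]$. Also put
$$C_i=(d_i^-+1)U_r(\mathbf 1)+d_i^+U_s(\mathbf 1)-\gamma h\theta_i>0 .$$

Each node is a bidder without a budget, and takes part in the following bundles.

- For every edge $j\to i$, a copy of $\psi$. Bidder $i$ holds seat $r$ with $(v,w)=(0,b_r)$, and bidder $j$ holds seat $s$ with $(v,w)=(hb_s,b_s)$.
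- One more copy of $\psi$, in which $i$ holds seat $r$ with $(v,w)=(0,b_r)$.
- The bundle of $(X,P)$, multiplied by $\gamma h$, with $(v,w)=(b_\ell,0)$.
- The same bundle, multiplied by $C_i/P(T)$, with $(v,w)=(Tb_\ell,0)$.

Let $\tau(\mu)$ equal $\mathbf 1$ except that $\tau_s=1+h\mu$. Define
$$f^-(\mu)=U_r(\mathbf 1)-U_r(\tau(\mu)),\qquad f^+(\mu)=U_s(\mathbf 1)-X_s(\tau(\mu))+P_s(\tau(\mu)).$$
Both are nonnegative for $\mu\ge0$. On $[0,2]$ we have $f^-(\mu)=\gamma h\mu+O(h^2)$. We also have $f^+(\mu)=O(h^2)$ there, because IC makes $\tau_s=1$ an interior minimum.

Take $\xi\le h^2$. Adding up the bundles gives
$$S_i-W_i=\gamma h\big(P(\mu_i)-\theta_i\big)+C_i\big(Q(\mu_i)-1\big)+\sum_{j\to i}f^-(\mu_j)+d_i^+f^+(\mu_i)+O(h^2).\tag{2}$$

**Equilibria.** If $\mu_i\ge1$, then (2) and (E2) give $P(\mu_i)\le1+O(h)$. Since $P'(1)>0$, every $\mu_i$ is at most $1+O(h)<A$. So (E3) applies and $|S_i-W_i|\le\varepsilon$.

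Write $z_i=\sum_{j\to i}\mu_j-\theta_i$. Choose $\Lambda$ with $P(\mu)\le\Lambda\mu$ on $[0,2]$. Then (2) yields
$$\mu_i\ge h\ \Rightarrow\ P(\mu_i)=-z_i+O(h),\qquad \mu_i<h\ \Rightarrow\ -z_i\le O(h).\tag{3}$$
The second implication uses $Q(\mu_i)\le1$ and $P(\mu_i)\le\Lambda h$.

**Reduction.** Take a hard threshold game, with constant $\zeta$. Fix an integer $K\ge4\Lambda/\zeta$ before choosing $h$. Replace each node $i$ by three nodes:

- $i_1$ has threshold $1/2$ and an edge from $j_3$ for each original edge $j\to i$;
- $i_2$ has threshold $1$ and $K$ parallel edges from $i_1$;
- $i_3$ has threshold $1$ and two parallel edges from $i_2$.

Decode $y_i=\min(1,\mu_{i_3})$ and apply (3) along the chain.

If $\sum_{j\to i}y_j>1/2+\zeta$, then $\mu_{i_1}<h$. Hence $P(\mu_{i_2})\ge1-O(h)$, so $\mu_{i_2}\ge1-O(h)$ and $\mu_{i_3}<h$.

If $\sum_{j\to i}y_j<1/2-\zeta$, then $y_j=\mu_{j_3}$ for these $j$, and $P(\mu_{i_1})\ge\zeta/2$. Hence $K\mu_{i_1}\ge2$, so $\mu_{i_2}<h$ and $\mu_{i_3}\ge1-O(h)$.

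For small $h$, the vector $y$ is a $\zeta$-solution. ∎

## D Proof of Proposition 2 (Simulation by Any Nontrivial Auction)

We first find the anchor and the wire.

**Lemma 3.** *A nontrivial auction has a pair $(X_0,P_0)$, a number $\alpha\ge1$, a bundle $\psi$ and seats $r\ne s$ with the following properties. Write $X'=X_0'(1)$ and $P'=P_0'(1)$.*

- *(a) $X_0(1)=\alpha P_0(1)>0$, and $X_0(t)>\alpha P_0(t)$ for $1/\alpha\le t<1$.*
- *(b) $\kappa:=\alpha P'-X'>0$. In particular $P'>0$.*
- *(c) For $\psi$, the functions $G_\ell=P'X_\ell-X'P_\ell$ satisfy $\gamma:=\partial_sG_r(\mathbf 1)\ne0$.*

*Proof.* **Properties (a) and (b).** Start with a pair having $P(1)>0$, and put $c=P(1)/X(1)\in(0,1]$. Add a small multiple of its rescaling by $4/c$. Now $X>0$ on $[c/4,\infty)$, and $R=P/X$ satisfies $R(t)\le t$ and $R(1)>c/2$.

By Sard's theorem, $R$ has a regular value $\theta\in(c/4,c/2)$. Since $R(\theta)\le\theta<R(1)$, there is a least $a\ge\theta$ with $R(a)=\theta$. If $a>\theta$, minimality and regularity give $R'(a)>0$. If $a=\theta$, then $R$ touches the identity from below at $a$, so $R'(a)=1$.

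Rescale by $a$ to obtain $(X_0,P_0)$, and put $\alpha=a/\theta$. The ratio $R_0=P_0/X_0$ equals $1/\alpha$ at $1$, is smaller on $[1/\alpha,1)$, and has $R_0'(1)>0$. These statements are (a) and (b).

Both properties survive adding a sufficiently small multiple of any pair, if $\alpha$ is redefined as $X_0(1)/P_0(1)\ge1$. Indeed, the new ratio is $C^1$-close to $R_0$ on a neighborhood of $[1/\alpha,1]$. Near $1$ its derivative stays positive, and away from $1$ the strict inequality persists by compactness.

**Property (c).** Take $\psi,r,s$ from Lemma 2. Let $(D_X(a),D_P(a))$ be the value of $(\partial_sX_r,\partial_sP_r)$ at $\tau_r=a$, with the other coordinates equal to $1$. Thus $D_X(1)\ne0$.

Rescaling seat $r$ by $a$ produces a bundle for which $\gamma=P'aD_X(a)-X'D_P(a)$. If this is nonzero for some $a$, we are done. Otherwise, differentiating at $a=1$ gives
$$\partial_s\big(P'\partial_rX_r-X'\partial_rP_r\big)(\mathbf 1)=-P'D_X(1)\ne0 .$$
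So the expression in parentheses is nonzero at some value of $\tau_s$, with the other coordinates equal to $1$. Freezing $\tau_s$ there gives a pair whose derivative at $1$ is not parallel to $(X',P')$.

Add a small multiple of this pair to $(X_0,P_0)$. The direction of $(X',P')$ changes. The nonzero vector $(D_X(1),D_P(1))$ was parallel to the old direction, so it is not parallel to the new one. This is (c). ∎

**Construction.** Put $A_0=2\alpha$ and $\beta=\kappa/(\alpha P')\in(0,1]$. Choose a small $h$ with the sign of $\gamma$, then a large $L\ge h^{-2}$, then $\xi\le h^2$. Put $u=\gamma h/\kappa>0$. Implicit constants below do not depend on $h$, $L$, $\xi$ or the size of the game.

Use the bundles of Table 2. The anchor is $L$ times the bundles that form $(X_0,P_0)$. Each wire and each counterweight is a copy of $\psi$. The market is $\eta$-aligned when $\alpha|h|<\eta$. Set $B_i=B_i^0+u\theta_i$, where
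$$B_i^0=LP_0(1)+\big(d_i^-G_r(\mathbf 1)+2d_i^+G_s(\mathbf 1)\big)/\kappa .$$
Budgets are positive for large $L$, and part 3 holds.

Write $t_i=(\mu_i+\lambda_i)/\alpha$. Bidder $i$ scales the base bids by $t_i$ on its anchor and incoming wires, by $t_i+h\lambda_i$ on outgoing wires, and by $t_i-h\lambda_i$ on counterweights. Wires and counterweights contribute $O(1)$ to all totals. Hence
$$S_i=LP_0(t_i)+O(1),\qquad B_i=LP_0(1)+O(1),\qquad W_i=LX_0(t_i)/\alpha+O(1),\tag{4}$$
where the last estimate is used only for $t_i\ge1/(2\alpha)$.

Define
$$F(t,\lambda)=P_0(t)-(1-\lambda)P_0(1)-\lambda X_0(t)/\alpha .$$
We have $F(1,\lambda)=0$ and $\partial_tF(1,\lambda)\ge\kappa/\alpha$. Fix $\rho\in(0,1/4)$ such that $\partial_tF\ge\kappa/(2\alpha)$ for $|t-1|\le\rho$ and all $\lambda\in[0,1]$. On this range,
$$S_i-M_i=LF(t_i,\lambda_i)+O(1).\tag{5}$$

**Step 1: every $\varepsilon$-equilibrium has $|t_i-1|\le\rho$ and $|S_i-M_i|\le\varepsilon$.**

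The function $P_0$ is nondecreasing, and strictly increasing near $1$. For large $L$, (4) and (E2) therefore give $t_i<1+\rho$. Hence $\mu_i<A$, so (E3) applies and $|S_i-M_i|\le\varepsilon$. In particular,
$$(1-\lambda_i)(B_i-S_i)+\lambda_i(W_i-S_i)\le\varepsilon,$$
and both differences are at least $-\varepsilon$.

Suppose $t_i\le1-\rho$. Then $B_i-S_i=\Omega(L)$, which forces $1-\lambda_i=O(1/L)$. It follows that $t_i\ge1/\alpha-O(1/L)$ and $W_i-S_i=O(1)$. By (4), $X_0(t_i)-\alpha P_0(t_i)=O(1/L)$. If this could happen for arbitrarily large $L$, a limit point of $t_i$ in $[1/\alpha,1-\rho]$ would contradict (a).

**Step 2: linearization.**

Assume only that the two conclusions of Step 1 hold for every bidder. By (5), $t_i-1=O(1/L)=O(h^2)$. Consider the quantity $\alpha P'W_i-X'S_i$, bundle by bundle.

- The anchor contributes $L\big(P'X_0(t_i)-X'P_0(t_i)\big)$. The bracket has derivative zero at $1$, so the contribution is $\kappa LP_0(1)+O(h^2)$.
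- An incoming wire from $j$ contributes $G_r(\mathbf 1)+\gamma h\lambda_j+O(h^2)$.
- An outgoing wire contributes $G_s(\mathbf 1)+h\big(\lambda_i\partial_sG_s(\mathbf 1)+\alpha P'X_s(\mathbf 1)\big)+O(h^2)$.
- Its counterweight contributes the same expression with $h$ replaced by $-h$.

Put $\omega_i=W_i-B_i$ and $\sigma_i=S_i-B_i$, and evaluate $z_i$ at $y=\lambda$. Summing the contributions and subtracting $\kappa B_i$ gives
$$\alpha P'\omega_i-X'\sigma_i=\kappa u\,z_i+O(h^2).\tag{6}$$
The difference $W_i-V_i$ comes only from outgoing wires and counterweights. Their first-order terms $hX_s(\mathbf 1)$ and $-hX_s(\mathbf 1)$ cancel, so $V_i=W_i+O(h^2)$.

**Step 3: part 1.**

In an $\varepsilon$-equilibrium, (E2) and (E3) give $\sigma_i=\min(\omega_i,0)\pm\varepsilon$. Up to $O(\varepsilon)$, the left side of (6) is then a function of $\omega_i$ with slope $\kappa$ for $\omega_i<0$ and slope $\alpha P'$ for $\omega_i>0$. Inverting it,
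$$\omega_i=u\big(\min(z_i,0)+\beta\max(z_i,0)\big)+O(h^2),\qquad\sigma_i=u\min(z_i,0)+O(h^2).$$
Since $u=\Theta(|h|)$, the formulas for $S_i$ and $V_i$ follow for small $|h|$.

Conditions (E2) and (E3) also give $M_i-\min(B_i,W_i)\le2\varepsilon$. If $z_i>\zeta$, then $\omega_i=\Omega(|h|)$ and this inequality reads $\lambda_i\omega_i\le2\varepsilon$. Hence $\lambda_i=O(|h|)\le\zeta$. If $z_i<-\zeta$, it reads $(1-\lambda_i)|\omega_i|\le2\varepsilon$, and likewise $\lambda_i\ge1-\zeta$.

**Step 4: part 2.**

Fix $\lambda=y$. Restrict $\mu_i$ to the interval on which $\mu_i\ge0$ and $|t_i-1|\le\rho$. This interval contains $\alpha-y_i$ and lies in $[0,A]$. Apply (1) to the vector $(S_i-M_i)_i$.

By (5), $S_i-M_i$ is positive at $t_i=1+\rho$ and negative at $t_i=1-\rho$. By (A1), it is nonpositive at $\mu_i=0$. So the point given by (1) has $S_i=M_i$ for all $i$, that is, $\sigma_i=y_i\omega_i$. Step 2 applies to it.

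If $y_i=0$, then $\sigma_i=0$ and (6) gives $\omega_i>0$. If $y_i=1$, then (6) gives $\sigma_i=\omega_i<0$. In both cases $S_i=\min(B_i,W_i)=M_i$, so the point is an equilibrium. ∎

## E Proof of Theorem 3 (APX-hardness of Finding Optimal Equilibrium)

The independence number of a graph with $n$ vertices and maximum degree three is NP-hard to approximate within some constant factor [Alimonti and Kann, 2000]. It is at least $n/4$, so it is NP-hard to estimate within $c_0n$ for some $c_0>0$. Choose $K\ge3$ and $\zeta<1/12$ with $9/K+3\zeta<c_0/2$.

For each vertex $v$, create:

- a node $a_v$ with threshold $1/2$ and an edge from $a_{v'}$ for every neighbor $v'$;
- a node $d_v$ with threshold $3/4$ and an edge from $a_v$;
- a node $e_v$ with threshold $1/2$ and an edge from $d_v$;
- $K$ nodes with threshold $2$, each with an edge from $e_v$.

The last $K$ nodes have $z=y_{e_v}-2<0$, and the other three have $|z|\le3$. By Proposition 2, equilibrium revenue and welfare each have the form
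$$C+uK\Big(\sum_v\lambda_{e_v}\pm(9/K+2\zeta)n\Big),$$
where $C=\sum_i(B_i^0+u\theta_i)-2uKn=O(n)$.

In any equilibrium, $I=\{v:\lambda_{a_v}>2/3\}$ is independent. For $v\notin I$ we have $\lambda_{d_v}\ge1-\zeta$, and hence $\lambda_{e_v}\le\zeta$. So $\sum_v\lambda_{e_v}\le|I|+\zeta n$.

Conversely, let $I$ be a maximum independent set. Set $y_{a_v}=y_{e_v}=1-y_{d_v}$ to the indicator of $v\in I$, and set the remaining nodes to $1$. Since $I$ is maximal, part 2 of Proposition 2 applies and gives an equilibrium with $\sum_v\lambda_{e_v}=|I|$.

Either optimum therefore determines the independence number within $c_0n/2$. Both optima are $O(n)$, so an approximation within a small enough constant factor $1+c$ determines it within $c_0n$. ∎

## F Proof of Theorem 5 (Hardness of No-Regret Bidding)

Take a hard threshold game with constant $\zeta$, and build the market of Proposition 2 for $\zeta/2$. Let $\varepsilon_1$ be the resulting tolerance, and let $\bar b$ exceed every $Av_{ig}+w_{ig}$. The auction is continuous, since it is single-valued, locally bounded and has a closed graph.

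Consider a sequence with regret at most $\varepsilon$, and fix a bidder $i$. Apply Appendix A to $i$ alone, with outcomes averaged over the recorded bids of its rivals. This gives multipliers $(\mu_i,\lambda_i)$ and formula bids $\hat b_{ig}$ whose totals satisfy (E2) and (E3) exactly. We mark these totals with hats. The rivals on the anchor are manual, so the budget forces $t_i<1+\rho$ as in Step 1. Hence $\mu_i<A$ and $\hat S_i=\hat M_i$.

For any bidding by $i$, with $M_i$ computed using this $\lambda_i$,
$$\mu_iV_i+M_i-S_i=(1-\lambda_i)B_i+\sum_gq_g\big(\hat b_{ig}x_{ig}-p_{ig}\big).\tag{7}$$
By IC, bidding $\hat b_{ig}$ maximizes each summand in every round. Let $\Delta_i\ge0$ be the average loss of the recorded bids in (7). Then
$$\Delta_i+(M_i-S_i)=\mu_i(\hat V_i-V_i)\le A\varepsilon .$$
Since $M_i-S_i\ge-\varepsilon$, we get $\Delta_i\le(A+1)\varepsilon$ and $M_i-S_i\le A\varepsilon$.

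Against fixed rivals' bids, the loss per unit from bidding $b'$ instead of $\hat b$ is $\int_{\hat b}^{b'}\big(x_\ell(b')-x_\ell(a)\big)\,da$. It is continuous in all the bids and positive when $b'\ne\hat b$. Bids lie in a compact set and supplies are bounded below. So on every good, the average of $|b'-\hat b|$ tends to zero with $\varepsilon$, uniformly over the markets constructed.

By uniform continuity, the average outcome of each good approaches the outcome of $\Phi$ at the formula bids. For small $\varepsilon$, the multipliers and the average outcomes thus form an $\varepsilon_1$-equilibrium, and $\lambda$ is a $\zeta/2$-solution.

It remains to read off $\lambda$. A bidder with an outgoing edge has linearly independent weights $(v,w)$ on an anchor good and an outgoing wire good. Its average bids on these two goods determine $\lambda_i$ within $\zeta/6$, for small $\varepsilon$. Clip these estimates to $[0,1]$, and then assign the nodes without outgoing edges by their threshold rules. In-degrees are at most three, so the result is a $\zeta$-solution.

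Finally, sequences of zero regret exist in these markets. An equilibrium has $S_i=M_i$ by Step 1. It has $\mu_i>0$, since strict monotonicity and IC would give $S_i<M_i$ at $\mu_i=0$. By (7), no feasible deviation then earns more than $V_i$. ∎
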